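\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}

\title[A non-perturbative bound on over-spinning Kerr-Sen black holes]{A non-perturbative bound on over-spinning Kerr-Sen black holes with self-gravitating fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether neutral fields can overspin a Kerr-Sen black hole when their backreaction is kept exactly. We consider maximal, axisymmetric data of the Einstein-Maxwell-dilaton-axion theory outside a throat, that is, a sphere of non-positive mean curvature. If the matter left outside has non-negative energy density and no angular momentum density, we prove that $2M^2-Q^2-2|J|\geq (A-8\pi|J|)_+^2/(8\pi A)$, where $A$ is the least area of an axisymmetric sphere around the throat. Every non-extremal Kerr-Sen black hole saturates this Penrose inequality. The proof involves no expansion, and assumes neither the second law nor a stationary final state. We extend the bound, with explicit correction terms, to partially absorbed fields and to matter that violates the energy conditions. Hence neither scalar nor fermionic fields can produce the overspun states of the test field approximation, as long as a throat survives on a maximal slice.
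\end{abstract}

\section{Introduction}
The weak cosmic censorship conjecture (wCCC) of Penrose states that the singularities produced by gravitational collapse are hidden from distant observers~\cite{ccc}. In the absence of a proof, Wald proposed to test it by throwing matter at a black hole and asking whether its parameters can be pushed past the extremal limit~\cite{wald74}. The attempt fails for test particles and extremal Kerr-Newman black holes, but it appears to succeed for nearly extremal ones~\cite{hubeny,jacob}. Sorce and Wald showed that these apparent violations disappear at second order in the perturbation~\cite{sw}.

The same tests have been applied to the rotating charged black hole of heterotic string theory found by Sen~\cite{sen}. Siahaan used test particles~\cite{siahaan}. D\"{u}zta\c{s} used neutral test fields, and found a range of frequencies for which a scalar field overspins a nearly extremal Kerr-Sen black hole~\cite{duztas}. He also argued that, if fermionic fields are not superradiant, they cause a violation too large for backreaction to repair. Gwak later found no violation for charged scalar fields at first order~\cite{gwak}. Jiang, Liu and Zhang excluded overspinning at second order, assuming the null energy condition, complete absorption, and relaxation to the Kerr-Sen family~\cite{jlz}. The static case has been taken to third order~\cite{lai}, and there are general arguments, now extended to all orders, which assume the second law and expand about zero temperature~\cite{wkl,allorders}. The role of trapped surfaces in such experiments is discussed in~\cite{fyy}.

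Geometric inequalities give a way to avoid perturbation theory. Dain proved $M^2\geq|J|$ for maximal axisymmetric vacuum data~\cite{dain}. Charge was included in~\cite{costa}, and Schoen and Zhou based the proof on the convexity of a harmonic map energy~\cite{sz}. Khuri, Sokolowsky and Weinstein applied this method to data with a minimal boundary, and obtained the Penrose inequality under matching conditions on the horizon~\cite{ksw}. A recent preprint by OpenAI gives the Kerr-Newman Penrose inequality for axisymmetric electrovacuum data, without maximality and with a classification of equality~\cite{openai}. These theorems do not apply to the string theory, whose black holes can have $Q^2>M^2$. For that theory Rogatko stated an inequality of Kerr-Newman form in terms of dilaton-weighted charges~\cite{rogatko}, which is not the Kerr-Sen extremality bound.

In this work we prove the sharp Kerr-Sen Penrose inequality for maximal axisymmetric data, and with it the extremality bound $2M^2\geq Q^2+2|J|$. To our knowledge neither was known beyond perturbation theory. We also allow the scattered part of the field to remain outside with its angular momentum, and we impose no energy condition on it. The harmonic map comparison follows~\cite{dain,sz,ksw}. The step that turns a lower bound on areas into a pointwise bound on a suitable surface is a version of the conformal-cut lemma of~\cite{openai}. We prove it in the form we need, and assume no result of that preprint. We then return to the scalar and fermionic experiments of~\cite{duztas}.

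\section{Self-gravitating fields around Kerr-Sen black holes and wCCC}
In the Einstein frame the Lagrangian of the metric, the Maxwell field, the dilaton $\varphi$ and the axion $\chi$ is
\begin{equation}
\fl 16\pi\mathcal{L}={}^{(4)}R-2(\partial\varphi)^2-\frac12 e^{4\varphi}(\partial\chi)^2-e^{-2\varphi}F_{ab}F^{ab}-\chi F_{ab}\,{*F}^{ab}. \label{action}
\end{equation}
The Kerr-Sen metric is
\begin{equation}
\fl -\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\, d\phi)^2+\frac{\sin^2\theta}{\Sigma}[a\,dt-(\Delta+2M\bar r)d\phi]^2+\Sigma\left(\frac{d\bar r^2}{\Delta}+d\theta^2\right), \label{ks}
\end{equation}
where $\Delta=\bar r^2-2(M-b)\bar r+a^2$, $\Sigma=\bar r^2+2b\bar r+a^2\cos^2\theta$, $a=J/M$ and $b=Q^2/2M$. It is overspun when
\begin{equation}
\delta\equiv 2M^2-Q^2-2|J|
\end{equation}
is negative. For $\delta>0$ the horizons lie at $\bar r_\pm=M-b\pm h$, with $h=\sqrt{(M-b)^2-a^2}$. The outer one has area $8\pi S$, where $S=M\bar r_+$. From $\bar r_+\bar r_-=a^2$ we get
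\begin{equation}
2M^2=Q^2+S+\frac{J^2}{S},\qquad 2Mh=S-\frac{J^2}{S},\qquad 4h^2\leq 2S. \label{family}
\end{equation}
Given $J$ and $Q$, there is one non-extremal black hole for each $S>|J|$. The infimum $\mathcal{M}(A,J,Q)$ of the masses of those with area at least $A$ is given by
\begin{equation}
\fl 2\mathcal{M}^2=Q^2+\min_{S\geq A/8\pi}\left(S+\frac{J^2}{S}\right)=Q^2+2|J|+\frac{(A-8\pi|J|)_+^2}{8\pi A}, \label{calM}
\end{equation}
where $x_\pm=\max\{\pm x,0\}$.

A complex scalar or spinor field with a definite azimuthal number $m$ has an axisymmetric stress tensor, whatever its amplitude. We therefore describe the outcome of the interaction by axisymmetric data on a spacelike slice $\mathcal{N}$. Let $g$, $R$ and $k$ be the metric, scalar curvature and extrinsic curvature of the slice. Let $E$ and $B$ be the electric and magnetic fields, and choose the sign of $\chi$ so that the displacement is $D=e^{-2\varphi}E+\chi B$. Let $\mu$ and $j$ be the densities of energy and angular momentum of the neutral matter. We make four assumptions.
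\begin{enumerate}
\item $\mathcal{N}$ is $\mathbb{R}^3$ minus an open ball. The data are smooth up to the boundary, invariant under the rotations generated by $\eta=\partial_\phi$, and maximal: ${\rm tr}\,k=0$.
\item The data are asymptotically flat. Precisely, $g_{ij}-\delta_{ij}=o(r^{-1/2})$ with the corresponding decay of five derivatives, $\partial g\in L^2$, and $R,\mu\in L^1$. Also $k,D=O(r^{-2})$, $B=o(r^{-2})$, $\varphi,\chi=o(r^{-1/2})$ and $|j|\leq C|\eta|r^{-5}$.
\item The boundary is a \emph{throat}: its mean curvature, with the normal pointing towards infinity, is non-positive.
\item The constraints hold. With a dot for the normal derivative, those we use are
\end{enumerate}
\begin{eqnarray}
\fl \frac{R}{2}=\frac{|k|^2}{2}+e^{-2\varphi}|B|^2+e^{2\varphi}|D-\chi B|^2+|d\varphi|^2+\dot\varphi^2+\frac{e^{4\varphi}}{4}(|d\chi|^2+\dot\chi^2)+8\pi\mu, \label{ham}\\
\fl {\rm div}\,[k(\eta,\cdot)]=2(D\times B)\cdot\eta+8\pi j,\qquad {\rm div}\,D={\rm div}\,B=0. \label{mom}
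\end{eqnarray}

By a theorem of Chru\'{s}ciel and Nguyen (\cite{cn}, theorem 2.2 and equation (3.2)), assumptions (i) and (ii) provide global coordinates with $r\geq r_0>0$ in which
\begin{equation}
g=e^{2\alpha-2U}(dr^2+r^2d\theta^2)+e^{-2U}r^2\sin^2\theta\,(d\phi+\mathcal{A})^2. \label{brill}
\end{equation}
Here $\mathcal{A}$ is a one-form in $r$ and $\theta$, the smooth functions $U$ and $\alpha$ are $o(r^{-1/2})$ with gradients $o(r^{-3/2})$, and $\alpha=0$ on the axis. The ADM mass is
\begin{equation}
M=\frac14\lim_{r\to\infty}\int_0^\pi[\alpha-r\partial_r(\alpha-2U)]\,r\sin\theta\,d\theta. \label{adm}
\end{equation}

Let $Q$ be the flux of $D/4\pi$. Let $J=J_{\rm ADM}-\int j\,dV$ be the angular momentum that remains when that of the outside matter is removed. Let $A$ be the infimum of the areas of the surfaces of revolution generated by curves in $\mathcal{N}$ from the half-axis $\theta=0$ to the half-axis $\theta=\pi$. For an outer-minimising throat, $A$ is the area of the throat. The outside matter enters through two quantities,
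\begin{eqnarray}
\fl E_{\rm out}=\int_{\mathcal{N}}e^{U}\left[\left(1-\frac{A}{4\pi r^2}\right)_{\!+}\mu_+-\left(1+\frac{r_0^2}{r^2}\right)\mu_-\right]dV, \label{eout}\\
\fl E_{\rm rot}=16\pi^2\int_0^\pi\!\!\int_{r_0}^\infty\frac{e^{4U}\ell^2}{r^4\sin\theta}\,dr\,d\theta,\qquad \ell(r,\theta)=\int_{r_0}^{r}j\,e^{2\alpha-3U}r'^2dr'. \label{erot}
\end{eqnarray}
The first is the energy of this matter, with weights that tend to one at infinity. In the second, $\ell$ is its angular momentum per solid angle inside radius $r$. By (ii) we have $|\ell|\leq C\sin\theta$, so $E_{\rm rot}$ is finite.

Our result is the following. \emph{All data satisfying (i)--(iv) have $M\geq E_{\rm out}$ and}
\begin{equation}
\sqrt{M-E_{\rm out}}+\sqrt{E_{\rm rot}}\;\geq\;\sqrt{\mathcal{M}(A,J,Q)}. \label{main}
\end{equation}
\emph{In particular, if $j=0$ and $\mu\geq0$, then}
\begin{equation}
2M^2-Q^2-2|J|\;\geq\;\frac{(A-8\pi|J|)_+^2}{8\pi A}. \label{penrose}
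\end{equation}
\emph{Equality holds on the slices $t={\rm const}$ of every non-extremal Kerr-Sen black hole.}

For $A\geq8\pi|J|$, inequality (\ref{penrose}) reads $M^2\geq A/16\pi+Q^2/2+4\pi J^2/A$. The next three subsections contain the proof.

\subsection{The constraints and the Siegel half-space}
Put $r=r_0e^s$ and $w=s+i\theta$, so that the space of orbits is the half-strip $\Pi_+=\{s\geq0,\ 0\leq\theta\leq\pi\}$. From now on $\nabla$ refers to the flat metric $|dw|^2$. Define
\begin{equation}
\fl u=-\log|\eta|=U-\log(r\sin\theta),\qquad W=r^2e^{\alpha-2U},\qquad e^\nu=W\sin\theta. \label{defs}
\end{equation}
A curve generates a surface of area $2\pi\int e^\nu|dw|$. Hence $A\geq4\pi\inf W>0$, and the throat condition says that $\partial_s\nu\leq0$ at $s=0$.

To an invariant vector field $N$ we associate the one-form $\iota(N)=|\eta|(N_re^\theta-N_\theta e^r)$, written in an orthonormal frame. It satisfies $d\iota(N)=({\rm div}\,N)|\eta|\,e^r\wedge e^\theta$. By (\ref{mom}) there are potentials with $d\psi=\iota(B)$ and $d\sigma=\iota(D)$. Since $d\sigma\wedge d\psi=(D\times B)\cdot\eta\,|\eta|\,e^r\wedge e^\theta$, there is also a potential $v$ with
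\begin{equation}
\iota(k(\eta,\cdot))=dv-2\psi\,d\sigma+8\pi\ell\sin\theta\,d\theta. \label{twist}
\end{equation}
The three potentials are constant on each half-axis. The flux of $N$ through a coordinate sphere is $2\pi\int\iota(N)$, and $\psi$ can be taken to vanish at infinity because $B=o(r^{-2})$. Integrating over large spheres, we find that the axis values can be normalised to
\begin{equation}
\fl (\psi,\sigma,v)=(0,-Q,-2J)\ \ \mbox{at }\theta=0,\qquad (\psi,\sigma,v)=(0,Q,2J)\ \ \mbox{at }\theta=\pi. \label{axis}
\end{equation}
Integrating in $\theta$ from the nearer half-axis, whose values we denote by $\sigma_{\rm ax}$ and $v_{\rm ax}$, gives
\begin{equation}
e^u|\psi|+e^u|\sigma-\sigma_{\rm ax}|+e^{2u}|v-v_{\rm ax}|\leq Cr^{-1}\sin\theta. \label{small}
\end{equation}

We regard $(u,\varphi,\chi,\psi,\sigma,v)$ as coordinates on a space $\mathcal{T}=\mathbb{R}^6$ with the metric
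\begin{equation}
\fl du^2+d\varphi^2+\frac{e^{4\varphi}}{4}d\chi^2+e^{2u-2\varphi}d\psi^2+e^{2u+2\varphi}(d\sigma-\chi d\psi)^2+e^{4u}(dv-2\psi d\sigma)^2. \label{target}
\end{equation}
This is the target space $Sp(4,\mathbb{R})/U(2)$ that appears when (\ref{action}) is reduced along $\eta$~\cite{bmg,gk}. To check its geometry, put $\gamma=\chi+ie^{-2\varphi}$ and
\[
\fl Z=\left(\begin{array}{cc}ie^{-2u}-2v+2\gamma\psi^2&\sqrt2(\gamma\psi-\sigma)\\ \sqrt2(\gamma\psi-\sigma)&\gamma\end{array}\right),\qquad L=\left(\begin{array}{cc}1&\sqrt2\psi\\0&1\end{array}\right).
\]
Then ${\rm Im}\,Z=L\,{\rm diag}(e^{-2u},e^{-2\varphi})L^T$, so $Z$ runs once over the symmetric matrices with positive definite imaginary part. The entries $11$, $12$ and $22$ of $L^{-1}dZ\,L^{-T}$ are
\[
\fl -2(dv-2\psi d\sigma)-2ie^{-2u}du,\qquad \sqrt2(\gamma\,d\psi-d\sigma),\qquad d\gamma.
\]
Therefore (\ref{target}) equals $\frac14{\rm tr}[({\rm Im}\,Z)^{-1}dZ\,({\rm Im}\,Z)^{-1}d\bar Z]$. Thus $\mathcal{T}$ is the Siegel half-space, which is complete and simply connected, with non-positive sectional curvature~\cite{siegel}.

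The scalar curvature of (\ref{brill}) obeys
\begin{equation}
\frac12r^2e^{2\alpha-2U}R\leq-\nabla^2\nu-|\nabla u|^2, \label{scalar}
\end{equation}
with equality if $d\mathcal{A}=0$ (\cite{cn}, equation (3.3)). In (\ref{ham}) we drop $\dot\varphi$, $\dot\chi$, the components of $D$ and $B$ along $\eta$, and all components of $k$ except those in (\ref{twist}). To separate off the last term of (\ref{twist}) we fix $0<\tau<1$ and use
\[
|x+x'|^2\geq\tau^2|x|^2-\frac{\tau^2}{1-\tau^2}|x'|^2.
\]
For the map $\Phi=(u,\varphi,\chi,\sqrt\tau\,\psi,\sqrt\tau\,\sigma,\tau v)$ into $\mathcal{T}$ we obtain
\begin{equation}
\fl -\nabla^2\nu\geq|\nabla\Phi|^2+q,\qquad q=8\pi r^2e^{2\alpha-2U}\mu-\frac{\tau^2}{1-\tau^2}\,e^{4u}(8\pi\ell\sin\theta)^2. \label{key}
\end{equation}

We now extend $\nu$, $W$, $\alpha$, $\Phi$ and $q$ evenly in $s$ to the full strip $\Pi=\mathbb{R}\times[0,\pi]$. The reflection adds the term $-2\partial_s\nu|_{s=0^+}\,\delta(s)$ to $-\nabla^2\nu$, and this term is non-negative at a throat. Hence (\ref{key}) holds in the sense of distributions in the interior of $\Pi$, where $\nu$ and $\Phi$ are locally Lipschitz.

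\subsection{A conformal cut of the doubled slice}
The horizon of a Kerr-Sen black hole has constant $W$. To compare with it, we need a surface on which $W$ is bounded below pointwise, and whose coordinate radius can be prescribed. We prove the following statement (compare~\cite{openai}).

\emph{Let $0<\lambda<A/4\pi$ and $c\in\mathbb{R}$. There is a holomorphic embedding $f:\Pi_+\to\Pi$, smooth with $f'\neq0$ up to the boundary, which has $0<{\rm Im}\,f<\pi$ for $0<\theta<\pi$ and satisfies}
\begin{equation}
\fl f(w)=w+c+\sum_{n\geq1}c_ne^{-nw}\ \ (c_n\in\mathbb{R}),\qquad e^{\nu\circ f}|f'|\geq\lambda\sin\theta\ \ \mbox{at }s=0. \label{cut}
\end{equation}

First we construct a smooth function that rises by more than $2\lambda$ across the strip and has gradient at most $e^\nu$. Let $\zeta_0$ be the distance from the edge $\theta=0$ for the length element $e^\nu|dw|$. Folding $\Pi$ onto $\Pi_+$ preserves lengths, so $\zeta_0\geq A/2\pi$ on the other edge. Choose $\lambda<\lambda_1<A/4\pi$ and set
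\[
\zeta_1=\min\{(\zeta_0+\lambda_1-A/4\pi)_+,\,2\lambda_1\}.
\]
This function equals $0$ near one edge and $2\lambda_1$ near the other, and $|\nabla\zeta_1|\leq e^\nu$. Given a large $T$, we mollify it on $|s|\leq3T$, keeping it constant near the edges and keeping $|\nabla\zeta_1|\leq(1+1/T)e^\nu$.

Since $W/(r_0e^{|s|})^2\to1$ at both ends, the function $\zeta_\infty=\lambda_1(1-\cos\theta)$ has $|\nabla\zeta_\infty|\leq e^\nu$ for $|s|\geq T$. For the same reason, integration from the nearer edge gives $|\zeta_1-\zeta_\infty|\leq Ce^\nu$ there, with $C$ independent of $T$. We interpolate from $\zeta_1$ to $\zeta_\infty$ over $T\leq|s|\leq2T$, using a cutoff in $s$ with slope at most $2/T$. The result has gradient at most $(1+C'/T)e^\nu$. Dividing by $1+C'/T$ gives, for large $T$, a smooth function $\zeta$ and a number $\lambda_2>\lambda$ with
\begin{equation}
|\nabla\zeta|\leq e^\nu,\qquad \zeta=\lambda_2(1-\cos\theta)\ \ \mbox{on the edges and for }|s|\geq2T.
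\end{equation}

Next we remove the critical points. The critical values of $\zeta$ form a compact set, which has measure zero by Sard's theorem. So we can choose finitely many disjoint closed intervals $I_n\subset(0,2\lambda_2)$ of regular values, with total length greater than $2\lambda$. Each of the corresponding level sets has exactly two ends. It therefore contains exactly one arc from $s=-\infty$ to $s=\infty$, and the gradient flow shows that the arcs belonging to $I_n$ fill a band $\mathbb{R}\times I_n$. These bands are disjoint, and they are horizontal at both ends. By the smooth Schoenflies theorem and the uniqueness of collars, they are straightened by a diffeomorphism of $\Pi$ which is the identity outside a compact subset of the interior. Its second component $\vartheta_1$ then satisfies $\lambda_2(1-\cos\vartheta_1)=\zeta$ on the bands, and $\sin\vartheta_1|\nabla\vartheta_1|\leq C\sin\theta$ everywhere.

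For small $\varepsilon>0$, choose a smooth function $0<\kappa\leq\lambda_2$ on $[0,\pi]$ such that $\int_0^\pi\kappa(t)\sin t\,dt=2\lambda$, and $\kappa(t)=\varepsilon$ unless $\lambda_2(1-\cos t)$ lies in some $I_n$. This is possible because of the total length of the intervals. Define $\beta$ and $\vartheta$ by
\[
\lambda[1-\cos\beta(t)]=\int_0^t\kappa(t')\sin t'\,dt',\qquad\vartheta=\beta\circ\vartheta_1.
\]
The quantity $\lambda|\nabla\cos\vartheta|=\kappa(\vartheta_1)\sin\vartheta_1|\nabla\vartheta_1|$ is at most $|\nabla\zeta|$ on the bands, and at most $C\varepsilon\sin\theta$ elsewhere. If $C\varepsilon\leq\inf W$, we have
\begin{equation}
\lambda|\nabla\cos\vartheta|\leq e^\nu\quad\mbox{on }\Pi. \label{calib}
\end{equation}
Near $t=0$ we have $\sin(\beta/2)=\sqrt{\varepsilon/\lambda}\,\sin(t/2)$, and similarly near $t=\pi$. So $\beta$ extends to an odd diffeomorphism of the circle. The rules $\vartheta(\bar w)=-\vartheta(w)$ and $\vartheta(w+2\pi i)=\vartheta(w)+2\pi$ extend $\vartheta$ smoothly to the plane. Its level sets form a smooth family of embedded lines, and $\vartheta=\beta(\theta)$ for large $|s|$.

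Finally we solve the boundary problem
\begin{equation}
\vartheta(f(i\theta))=\theta. \label{rh}
\end{equation}
We use the theorem of \v{S}nirel'man and Forstneri\v{c} on the nonlinear Riemann-Hilbert problem~\cite{shn,forst}. Let $C_\xi$, $|\xi|=1$, be a smooth family of smooth Jordan curves in $\mathbb{C}$, each surrounding the origin. The theorem states that for every $p\in C_1$ there is a unique function on the closed unit disc which is continuous, holomorphic inside and free of zeros, takes each boundary point $\xi$ into $C_\xi$, and takes $1$ to $p$. This function is smooth up to the boundary and depends continuously on $p$.

Let $P$ be holomorphic in the disc with $P(0)=0$ and ${\rm Im}\,P(e^{-i\theta})=\beta^{-1}(\theta)-\theta$. It is smooth up to the boundary and real on the real diameter. If we write $f(w)=w+P(e^{-w})+G(e^{-w})$, then (\ref{rh}) becomes
\[
G(e^{-i\theta})\in\Gamma_\theta\equiv\{\vartheta=\theta\}-i\theta-P(e^{-i\theta}).
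\]
The lines $\Gamma_\theta$ coincide with the real axis outside a disc of some fixed radius $K$. Moreover $\Gamma_0=\mathbb{R}$ and $\Gamma_{-\theta}=\overline{\Gamma_\theta}$. The map $G\mapsto(G-2iK)/(G+2iK)$ turns them into a smooth family of Jordan curves around the origin. So for each real $p$ there is a unique meromorphic solution $G_p$ which omits $\pm2iK$ and has $G_p(1)=p$.

The two regions $\{|G|>K,\ \pm{\rm Im}\,G>0\}$ contain no boundary value of $G_p$, and each contains an omitted value. By the argument principle both regions are omitted. By the open mapping theorem $G_p$ is then constant or bounded by $K$, so it has no poles. Uniqueness gives $G_p(\bar\xi)=\overline{G_p(\xi)}$, and it gives $G_p\equiv p$ for $|p|>K$. Thus the continuous real function $p\mapsto G_p(0)$ takes every real value. We choose $p$ so that $G_p(0)=c$.

The map $f$ now has the expansion in (\ref{cut}). Differentiating (\ref{rh}) shows that $f'\neq0$ at $s=0$, and together with (\ref{calib}) it gives the inequality in (\ref{cut}). As a function of $e^w$ on the exterior of the unit disc, $e^f$ has no zeros, and its only pole is a simple one at infinity. By (\ref{rh}) it is injective on the unit circle. The argument principle shows that it maps the exterior of the disc bijectively onto the exterior of a Jordan curve. Since it is injective and commutes with conjugation, it is real only where $e^w$ is real. Hence $0<{\rm Im}\,f<\pi$ for $0<\theta<\pi$, which completes the proof of the statement.

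\subsection{Comparison with a Kerr-Sen black hole}
Take a non-extremal Kerr-Sen black hole with $J_0=\tau J$, $Q_0=\sqrt\tau\,Q$ and any $S_0>|J_0|$. Its parameters $M_0$ and $h$ are given by (\ref{family}). The substitution $\bar r=M_0-b+h\cosh s$ puts its slice $t={\rm const}$ in the form (\ref{brill}), with radius $\tilde r=he^s/2$ and
\begin{equation}
\fl W_0^2=(\Delta+2M_0\bar r)^2-\Delta a^2\sin^2\theta\geq4S_0^2,\qquad W_0=2S_0\ \ \mbox{at }s=0. \label{w0}
\end{equation}
The inequality follows from $\bar r\geq|a|$ and $M_0\geq|a|$. It shows that the horizon, which is a minimal surface, has the least area. With (\ref{family}) this proves the assertion about equality in (\ref{penrose}).

Let $\Phi_0$ be the map formed from the unscaled potentials of this slice. It has the same axis values of $(\psi,\sigma,v)$ as $\Phi$, and it obeys (\ref{small}). All the terms that we dropped from (\ref{ham}) vanish for it, and $\mathcal{A}=0$. Moreover, the potentials of a stationary axisymmetric solution are harmonic with weight $\rho$, where $-\rho^2$ is the determinant of the $(t,\phi)$ block of the metric~\cite{bmg,gk}. Thus
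\begin{equation}
\fl -\nabla^2\nu_0=|\nabla\Phi_0|^2,\qquad\nabla\cdot(\rho\nabla\Phi_0)=0,\qquad\rho=\sqrt\Delta\sin\theta=h\sinh s\sin\theta, \label{model}
\end{equation}
where the divergence is covariant in $\mathcal{T}$. Note that $\nabla^2\rho=0$. Since $\nabla U_0=O(1/\tilde r)$ and the scalar curvature of this slice is $O(\tilde r^{-4})$, equality in (\ref{scalar}) gives
\begin{equation}
\nabla\Phi_0=-\nabla\log(\tilde r\sin\theta)\,\partial_u+O(1/\tilde r), \label{grad0}
\end{equation}
uniformly in $\Pi_+$ and in the norm of $\mathcal{T}$.

Choose $f$ as in (\ref{cut}) with $r_0e^c=h/2$, and set
\[
\tilde\Phi=\Phi\circ f,\qquad\tilde\nu=\nu\circ f+\log|f'|,\qquad\tilde q=|f'|^2\,q\circ f.
\]
These satisfy (\ref{key}), because $\log|f'|$ is harmonic. Define $\tilde U$ and $\tilde\alpha$ from them by (\ref{defs}), with the radius $\tilde r$. The ratio $\sin({\rm Im}\,f)/\sin\theta$ is smooth and positive on $\Pi_+$, and equals $|f'|$ on the axis. Hence $\tilde U$ and $\tilde\alpha$ are locally Lipschitz up to the boundary, and $\tilde\alpha=0$ on the axis. For large $s$ they are the functions of (\ref{brill}) in a new chart, which differs from the old one by a translation along the axis and terms of order $1/r$. The ADM mass does not depend on this choice~\cite{bartnik}, so (\ref{adm}) still gives $M$. By (\ref{cut}) and (\ref{w0}), the function
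\begin{equation}
y=\tilde\nu-\nu_0=(\tilde\alpha-2\tilde U)-(\alpha_0-2U_0)
\end{equation}
satisfies $y\geq\log(\lambda/2S_0)$ at $s=0$.

Any two points of $\mathcal{T}$ are joined by a unique geodesic, which depends smoothly on them. So we can write $\tilde\Phi=\exp_{\Phi_0}X$. The derivatives of $\Phi_t=\exp_{\Phi_0}(tX)$ with respect to $s$ and $\theta$ are Jacobi fields, and non-positive curvature makes $|\nabla\Phi_t|^2$ convex in $t$. Therefore, almost everywhere,
\[
|\nabla\tilde\Phi|^2\geq|\nabla\Phi_0|^2+2\langle\nabla\Phi_0,\nabla X\rangle.
\]
Combining this with (\ref{key}) and (\ref{model}), we obtain the distributional inequality
\begin{equation}
\nabla\cdot Y\geq\rho\,\tilde q,\qquad Y=y\nabla\rho-\rho\nabla y-2\rho\langle\nabla\Phi_0,X\rangle. \label{div}
\end{equation}

To find the boundary fluxes of $Y$ we need to control $X$. The translations of $\sigma$ and $v$, and the scalings $(u,\psi,\sigma,v)\mapsto(u-t,e^t\psi,e^t\sigma,e^{2t}v)$, are isometries of $\mathcal{T}$ which preserve $du$. At a given point of $\Pi_+$ we subtract the common values on the nearer half-axis, and scale with $t=u_0$. By (\ref{small}), the points $\Phi_0$ and $\tilde\Phi$ are moved to within $O(\tilde r^{-1}\sin\theta)$ of
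\[
(0,\varphi_0,\chi_0,0,0,0)\quad\mbox{and}\quad(\tilde U-U_0,\tilde\varphi,\tilde\chi,0,0,0).
\]
So $X$ is bounded. At infinity both points are within $o(\tilde r^{-1/2})$ of the origin, and
\begin{equation}
|X|=o(\tilde r^{-1/2}),\qquad du(X)=\tilde U-U_0+o(1/\tilde r). \label{xinf}
\end{equation}
The set $\psi=\sigma=0$ is the fixed set of an isometry, and it is the product of the hyperbolic planes $(u,v)$ and $(\varphi,\chi)$. Its subset $v=0$ is therefore totally geodesic, and $u$ is affine along the geodesics in it. It follows that
\begin{equation}
du(X)=\tilde U-U_0+O(\sin\theta), \label{xaxis}
\end{equation}
even though the dilatons and axions of the two maps need not agree on the axis.

We can now evaluate the fluxes. Near the axis, (\ref{grad0}) gives
\[
Y_\theta=h\sinh s\cos\theta\,[y+2du(X)]+O(\sin\theta).
\]
This tends to zero by (\ref{xaxis}), because $\tilde\alpha=\alpha_0=0$ there. As $s\to0$ we have $Y_s\to hy\sin\theta$. Both limits are locally uniform, so the divergence theorem can be applied to (\ref{div}) by means of cutoff functions. For large $s$ the field $Y$ is smooth, and (\ref{grad0}) and (\ref{xinf}) give
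\[
\fl \int_0^\pi Y_s\,d\theta=\int_0^\pi[y-\partial_sy+2(\tilde U-U_0)]\,\tilde r\sin\theta\,d\theta+o(1).
\]
By (\ref{adm}) this tends to $4(M-M_0)$. Using the lower bound for $y$ at $s=0$, we arrive at
\begin{equation}
M\geq M_0+\frac h2\log\frac{\lambda}{2S_0}+\frac14\int_{\Pi_+}\rho\,\tilde q\,ds\,d\theta. \label{compare}
\end{equation}

The last term still depends on the unknown map $f$, and we have to bound it uniformly. Put $z=r_0e^f$. As a function of $\tilde z=he^w/2$, it is univalent and free of zeros on $|\tilde z|>h/2$, and $z=\tilde z+hc_1/2+O(1/\tilde z)$. Koebe's quarter theorem, applied to $1/z$ as a function of $1/\tilde z$, shows that its image contains $|z|>2h$. The function $\rho$ is harmonic and non-negative, it vanishes on the boundary of $\Pi_+$, and $\rho-{\rm Im}\,z\to0$ at infinity. We compare it with ${\rm Im}\,z$ on $\Pi_+$, and with ${\rm Im}(z+4h^2/z)$ on $|z|>2h$. The maximum principle gives
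\begin{equation}
\left(1-\frac{4h^2}{|z|^2}\right)_{\!+}{\rm Im}\,z\;\leq\;\rho\;\leq\;{\rm Im}\,z. \label{koebe}
\end{equation}

A point of the original slice has $z=re^{i\theta}$, and its mirror image has $z=(r_0^2/r)e^{i\theta}$. We change variables by $f$ in the integral in (\ref{compare}). For the term in $\mu_+$ we use the lower bound in (\ref{koebe}) and discard the mirror half. For the negative terms we use the upper bound on both halves, which produces the factor $1+r_0^2/r^2\leq2$. Now $dV=2\pi e^{2\alpha-3U}r^3\sin\theta\,ds\,d\theta$, and $2\tau^2/(1-\tau^2)\leq\tau/(1-\tau)$. So whenever $4h^2\leq A/4\pi$, the last term of (\ref{compare}) is at least $E_{\rm out}-\tau E_{\rm rot}/(1-\tau)$. Letting $\lambda\to A/4\pi$ we get
\begin{equation}
M-E_{\rm out}+\frac{\tau}{1-\tau}E_{\rm rot}\geq M_0+\frac h2\log\frac{A}{8\pi S_0}. \label{tangent}
\end{equation}

It remains to choose $S_0$ and $\tau$. If $A>8\pi|J_0|$ we take $S_0=A/8\pi$, and then $4h^2\leq A/4\pi$ by (\ref{family}). Otherwise we let $S_0$ decrease to $|J_0|>0$, so that $h\to0$ while the logarithm stays bounded. In both cases the right side of (\ref{tangent}) becomes $\mathcal{M}(A,\tau J,\sqrt\tau\,Q)$. By (\ref{calM}) this is at least $\tau\mathcal{M}$, where $\mathcal{M}=\mathcal{M}(A,J,Q)$. Hence
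\[
M-E_{\rm out}\geq\tau\mathcal{M}-\frac{\tau}{1-\tau}E_{\rm rot}\qquad(0<\tau<1).
\]
The limit $\tau\to0$ gives $M\geq E_{\rm out}$, which settles (\ref{main}) if $E_{\rm rot}\geq\mathcal{M}$. If $E_{\rm rot}<\mathcal{M}$ we let $\tau\to1-\sqrt{E_{\rm rot}/\mathcal{M}}$, and the right side tends to $(\sqrt{\mathcal{M}}-\sqrt{E_{\rm rot}})^2$. This proves (\ref{main}). When $j=0$ and $\mu\geq0$ we have $E_{\rm rot}=0$ and $E_{\rm out}\geq0$, so $M\geq\mathcal{M}$, which is (\ref{penrose}).

\subsection{Scalar fields and nearly extremal or extremal black holes}
Let a black hole with parameters $M_{\rm in}$, $J_{\rm in}\geq0$ and $Q$ absorb a field with energy $\delta E>0$ and angular momentum $\delta J=(m/\omega)\delta E$, where $m,\omega>0$. Suppose that the outcome contains a slice satisfying (i)--(iv), with the whole field behind the throat. The slice may carry arbitrarily strong gravitational, electromagnetic, dilaton and axion waves. Then (\ref{penrose}) gives
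\begin{equation}
\delta_{\rm fin}=\delta_{\rm in}+4M_{\rm in}\delta E+2\delta E^2-2\delta J\geq0,
\end{equation}
or equivalently
\begin{equation}
\omega\geq\frac{m}{2M_{\rm in}+\delta E+\delta_{\rm in}/(2\delta E)}. \label{omega}
\end{equation}
This holds for every size of $\delta E$, and it includes the extremal case $\delta_{\rm in}=0$.

The choice made in~\cite{duztas} is $\delta_{\rm in}=2M_{\rm in}^2\epsilon^2$ and $\delta E=M_{\rm in}\epsilon$. The right side of (\ref{omega}) is then $m/[2M_{\rm in}(1+\epsilon)]$, which is exactly the upper end of the overspinning range found there. The whole range is excluded. For example, $\epsilon=0.01$ allows at most $\delta J=0.0202M_{\rm in}^2$, while the scalar example of~\cite{duztas} requires $\delta J\simeq0.0203M_{\rm in}^2$.

As a check, put $A$ equal to the initial horizon area in (\ref{penrose}) and expand near extremality, with $J_{\rm in}>0$ and $\delta J\leq M_{\rm in}h_{\rm in}$. To leading order we get $(2M^2-Q^2)^2-4J^2\geq4(M_{\rm in}h_{\rm in}-\delta J)^2$, which is the second order bound of~\cite{jlz}.

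In an actual scattering problem part of the wave is reflected, and a slice that reaches spatial infinity meets it. We then subtract its energy, and define $M_{\rm fin}=M-E_{\rm out}$ and $\delta_{\rm fin}=2M_{\rm fin}^2-Q^2-2|J|$. The waves of the other fields are still counted in $M_{\rm fin}$. Inequality (\ref{main}) gives
\begin{equation}
\fl \delta_{\rm fin}\geq\frac{(A-8\pi|J|)_+^2}{8\pi A}-2\left[\left(\sqrt{M_{\rm fin}}+\sqrt{E_{\rm rot}}\right)^4-M_{\rm fin}^2\right]. \label{partial}
\end{equation}
If the reflected wave lies in $r\geq r_1$ and $e^{2U}|\ell|\leq\ell_*\sin\theta$, then (\ref{erot}) gives $E_{\rm rot}\leq32\pi^2\ell_*^2/(3r_1^3)$. Along any sequence of such slices with $\ell_*$ and $M_{\rm fin}$ bounded, the negative term in (\ref{partial}) is $O(r_1^{-3/2})$. So no overspinning remains once the reflected wave has receded.

\subsection{Fermionic fields and the absence of an energy condition}
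The proof does not refer to superradiance, to the field equation of the matter, or to anything behind the throat. In (\ref{main}) the energy density may have either sign. Hence (\ref{omega}) and (\ref{partial}) hold for classical fermionic fields as well. The fermionic example of~\cite{duztas} has $\delta J=0.04M_{\rm in}^2$ and $\delta_{\rm fin}=-0.0396M_{\rm in}^2$. No solution of the constraints satisfying (i)--(iv), with the field absorbed, has these parameters.

The two kinds of field differ in how plausible the throat is. For a scalar field the null energy condition holds. By the Raychaudhuri equation, the null hypersurface that continues the original horizon then has expansion $\theta_+\leq0$ as long as it is smooth. The mean curvature of a cross-section within a slice is $(\theta_+-\theta_-)/2$, where $\theta_-$ is the ingoing expansion, and a boost of the slice rescales $\theta_+$ and $\theta_-$ by reciprocal factors. So a cross-section with $\theta_+<0$ is a throat of every slice that leaves it with a large enough boost. A classical fermionic field can violate the null energy condition, and this argument does not apply to it. What we have shown is that it cannot overspin the black hole unless no maximal slice with a throat is left outside the absorbed field.

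\section{Conclusions}
We have studied the overspinning of Kerr-Sen black holes with backreaction included exactly. For maximal axisymmetric data outside a throat we proved the Penrose inequality (\ref{penrose}), which is saturated by the whole non-extremal Kerr-Sen family. It implies the horizon condition $2M^2\geq Q^2+2|J|$, with an explicit margin, for fields of any amplitude and for states that are arbitrarily far from stationary. The more general bound (\ref{main}) accounts for the energy and angular momentum of the unabsorbed field, and needs no energy condition. Within this class of data, the overspun end states of the test field approximation do not exist, for either scalar or fermionic fields.

The result is a theorem about the constraint equations and not a proof of wCCC. We assumed that the interaction leaves a maximal slice with a throat, and we did not derive this from the evolution equations. We also did not treat non-axisymmetric data or charged matter outside the throat, and we did not show that Kerr-Sen slices are the only cases of equality.

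\end{document}
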